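\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\operatorname{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\jx}{\langle x\rangle}

\title[Energy scattering for locally damped NLS]{Energy scattering for locally damped cubic NLS under exterior control conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing cubic Schr\"odinger equation in $\R^3$ with variable coefficients and a compactly supported damping. Lafontaine and Shakarov proved that $H^{1+\epsilon}$ solutions scatter in $H^s$, $s<1$, when the damping is positive on the whole support of the perturbation. They asked whether $H^1$ can be reached, and conjectured that it is enough to damp the trapped trajectories.

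We prove global well-posedness and scattering in $H^1$ for all $H^1$ data, however strong the trapping. We also replace their hypothesis by a much weaker multiplier condition, which for any metric is met by dampings supported in sets of arbitrarily small measure. For rotation invariant coefficients and non-zero damping, this proves the conjecture, with no symmetry on the data. For any non-zero damping that meets all trapped trajectories, we show that a solution scatters in $H^1$ unless its energy tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the solutions to
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu+\Delta_Gu+iau=|u|^2u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\qquad \Delta_Gu:=\dv(G\nabla u).
\end{equation}
Throughout, $G$ is a smooth field of real symmetric positive-definite matrices, $G-\I$ has compact support, and $a\in C_c^\infty(\R^3)$ is non-negative. The mass and the energy are
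$$
M[u]:=\int|u|^2,\qquad E[u]:=\frac12\int G\nabla u\cdot\nabla\bar u+\frac14\int|u|^4 .
$$
We say that $u$ \emph{scatters in $H^s$} if $\|u(t)-e^{it\Delta}u_+\|_{H^s}\to0$ as $t\to+\infty$ for some $u_+\in H^s$.

For $G=\I$ and $a=0$, scattering in $H^1$ is due to Ginibre and Velo \cite{GV}, and a proof by interaction Morawetz estimates was given in \cite{CKSTT}. Cassano and D'Ancona \cite{CD} extended it to small perturbations of the Laplacian. For a large perturbation one has to take into account the \emph{trajectories}, that is, the integral curves $(x(t),\xi(t))_{t\in\R}$, with $\xi\ne0$, of
$$
H_p=\nabla_\xi p\cdot\nabla_x-\nabla_xp\cdot\nabla_\xi,\qquad p(x,\xi):=G(x)\xi\cdot\xi .
$$
Some of them may be trapped. Lafontaine and Shakarov \cite{LS} allowed arbitrary trapping under the hypothesis
\begin{equation}\label{eq:LS}
\supp(G-\I)\subset\{a>0\}.
\end{equation}
They showed that solutions with data in $H^{1+\epsilon}$ are global, are bounded in $H^1$, and scatter in $H^s$ for $s<1$. They reached $H^1$ when $e^{it\Delta_G}$ satisfies local energy decay and global Strichartz estimates without loss, and asked what happens in general. Fanelli, Mizutani, Song, Wang and Zheng \cite{FMSWZ} added a magnetic potential, again for $H^{1+\epsilon}$ data and $s<1$, and record $H^1$ scattering under trapping as open. A related problem with nonlinear damping is treated in \cite{LS2}.

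It is also conjectured in \cite{LS} that \eqref{eq:LS} can be replaced by the \emph{exterior control condition}:
\begin{equation}\label{eq:EC}
\text{every trajectory along which $x(t)$ is bounded meets }\{a>0\}.
\end{equation}
Set $K_R:=\{a=0\}\cap\overline{B(0,R)}$. Then \eqref{eq:EC} says that no $K_R$ contains a trajectory. We will work with \eqref{eq:EC} and with the following \emph{multiplier condition}: for every $R>0$ there is a smooth real vector field $Z$ such that
\begin{equation}\label{eq:MC}
H_p\big(Z(x)\cdot\xi\big)>0\quad\text{and}\quad\dv Z(x)>0\qquad\text{for all }x\in K_R,\ \xi\neq0 .
\end{equation}
Escape functions that are linear in $\xi$ go back to \cite{St,MRS}; see \cite{Mi} for a comparison with geometric control. Condition \eqref{eq:LS} implies \eqref{eq:MC}, with $Z(x)=x$. In turn \eqref{eq:MC} implies \eqref{eq:EC}, because along a trajectory contained in $K_R$ the function $Z\cdot\xi$ would be bounded and grow linearly. No sign is imposed on $\Delta_G\dv Z$, so \eqref{eq:MC} does not by itself give a Morawetz inequality.

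Our first result is the following.

\begin{thm}\label{thm:main}
Equation \eqref{eq:NLS} is globally well-posed in $H^1(\R^3)$. If $a\not\equiv0$ and \eqref{eq:MC} holds, then for every $A>0$ there is $C(A)$ such that any solution with $\|u_0\|_{H^1}\le A$ satisfies
$$
\|u\|_{L^\infty(\R_+,H^1)}+\|u\|_{L^2(\R_+,L^6)}\le C(A).
$$
Moreover $u\in L^2(\R_+,H^1(B(0,R)))$ for all $R>0$, and there is $u_+\in H^1(\R^3)$ such that
$$
\|u(t)-e^{it\Delta}u_+\|_{H^1(\R^3)}\to0\qquad\text{as }t\to+\infty .
$$
\end{thm}

In particular, all $H^1$ solutions scatter in $H^1$ under \eqref{eq:LS}; the case $a\equiv0$ of \eqref{eq:LS} is the flat equation of \cite{GV}. Further cases are checked in Appendix \ref{app}:

\begin{cor}\label{cor:ex}
Let $a\not\equiv0$. The conclusions of Theorem \ref{thm:main} hold in each of the following situations.
\begin{enumerate}
\item $G$ and $a$ are invariant under rotations, and \eqref{eq:EC} holds.
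\item The matrix $2G-(x\cdot\nabla)G$ is positive-definite on $\{a=0\}$.
\item Near each $K_R$ there is a smooth function whose Hessian for the metric $G^{-1}$ is positive-definite.
\end{enumerate}
For any $G$ and $\epsilon>0$, they also hold for some $a$ whose support has measure less than $\epsilon$.
\end{cor}

Under \eqref{eq:EC} alone, we reduce the conjecture to ruling out an energy that tends to infinity.

\begin{thm}\label{thm:EC}
Assume that $a\not\equiv0$ and that \eqref{eq:EC} holds. For any $u_0\in H^1(\R^3)$, either $u$ scatters in $H^1$, or $E[u(t)]\to\infty$ as $t\to+\infty$. For every $A>0$ there is $m(A)>0$ such that $u$ scatters in $H^1$ whenever $\|u_0\|_{H^1}\le A$ and $\|u_0\|_{L^2}\le m(A)$.
\end{thm}

Let us describe the proof. The Cauchy theory in \S\ref{s:prel} adapts the logarithmic estimates of Burq, G\'erard and Tzvetkov \cite{BGT}. After that, as in \cite{LS}, the goal is to show that the local energy is integrable in time. In \S\ref{s:mor} we bound its integral by the integral of the local mass. Under \eqref{eq:MC} this is done for all solutions, and under \eqref{eq:EC} for as long as the energy is bounded. Condition \eqref{eq:MC} is used nowhere else.

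The local mass is then bounded by a compactness and uniqueness argument, a strategy familiar from stabilization \cite{DGL}. The uniqueness part is a Liouville theorem, proved in \S\ref{s:liou}: a localized solution that vanishes on $\{a>0\}$ is analytic in time, hence zero. The idea of obtaining unique continuation from geometric control through time analyticity is due to Joly and Laurent \cite{JL}, who built on Hale and Raugel \cite{HR}. For NLS it was carried out by Loyola \cite{Lo} (see also \cite{LL}), on compact manifolds or with an observation near infinity. Here nothing is observed near infinity. We use instead the Duhamel formula in both time directions, as in Tao's study of non-radiative solutions \cite{Ta}.

The compactness part is in \S\ref{s:dec}. The difficulty is that the damping can increase the energy, so the limit that we extract is at first only a weak solution. We show that the energy grows much more slowly than the radius of the ball on which the solution is controlled. This allows us to truncate and to prove that the limit is a strong solution.

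Finally, \S\ref{s:end} goes from local energy decay to scattering in $H^1$. As in \cite{LS}, we cut the solution off near the perturbation. This creates a source term which is half a derivative too rough for the smoothing estimate. We do not try to recover that half derivative. We show that the waves emitted by the source before and after a well chosen time are almost orthogonal in $H^1$, and conclude with the energy law.

Two parts of the conjecture of \cite{LS} are not settled here. We do not exclude the second alternative of Theorem \ref{thm:EC} when \eqref{eq:MC} fails. We also prove no scattering for the undamped non-trapping equation, since the Liouville theorem needs an open set on which the solution vanishes.

\subsection*{Notations}
We write $F(u):=|u|^2u$, $P:=-\Delta_G$, $L:=i\partial_t+\Delta_G$, $L_0:=i\partial_t+\Delta$ and $\|\cdot\|_q:=\|\cdot\|_{L^q(\R^3)}$. We fix $R_0\ge1$ such that $B(0,R_0)$ contains the supports of $a$ and $G-\I$, and set $B:=B(0,R_0+2)$. The letter $N$ ranges over $\{1,2,4,\dots\}$. We denote by $Q_N$ the usual Littlewood--Paley multipliers, so that $\sum Q_N=1$ and $Q_N$ localizes to $N/2\le|\xi|\le2N$ for $N\ge2$.

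\section{Preliminaries}\label{s:prel}

\subsection{Linear estimates}
Let $1=\sum\Pi_N$ be a spectral Littlewood--Paley decomposition: $\Pi_1=\phi_0(P)$ and $\Pi_N=\phi(N^{-2}P)$ for $N\ge2$, with $\phi_0\in C_c^\infty(\R)$ and $\phi\in C_c^\infty((0,\infty))$ real. We use two facts from \cite[\S2 and Appendix A.1]{BGT}; see \cite[\S2.1]{LS} for operators in divergence form. Let $\theta\in C_c^\infty(\R)$ and $0<h\le1$.

First, $\theta(h^2P)$ is a semiclassical pseudodifferential operator with principal symbol $\theta(p)$, microlocalized in $\supp\theta(p)$. In particular it is pseudolocal and uniformly bounded on $L^q$, and
$$
\|f\|_{B^s_{q,2}}:=\Big(\sum_NN^{2s}\|\Pi_Nf\|_q^2\Big)^{1/2}
$$
is equivalent to the usual Besov norm. Recall that $B^s_{2,2}=H^s$, $B^0_{6,2}\subset L^6$ and $L^{6/5}\subset B^0_{6/5,2}$.

Second, $\|e^{-itP}\theta(h^2P)\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$ for $0<|t|\le ch$. By \cite{KT}, if $Ly=f+g$ on an interval $J$ with $N|J|\le T_0$, then
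\begin{equation}\label{eq:semi}
\|\Pi_Ny\|_{L^\infty(J,L^2)\cap L^2(J,L^6)}\lesssim_{T_0}\inf_{t\in J}\|\Pi_Ny(t)\|_2+\|\Pi_Nf\|_{L^2(J,L^{6/5})}+\|\Pi_Ng\|_{L^1(J,L^2)}.
\end{equation}
As in \cite{BGT,ST}, this gives an estimate on intervals of any length.

\begin{lem}\label{lem:loss}
Let $s\in\{0,\frac12\}$, let $J$ be a bounded interval and $t_1\in J$. If $Ly=f+g$ on $J$, then, with a constant independent of $J$,
$$
\|y\|_{L^2(J,B^s_{6,2})}\lesssim\|y(t_1)\|_{H^s}+\|y\|_{L^2(J,H^{s+1/2})}+\|f\|_{L^2(J,B^s_{6/5,2})}+\|g\|_{L^2(J,H^{s-1/2})}.
$$
\end{lem}
\begin{proof}
If $N|J|\le1$, use \eqref{eq:semi} with the time $t_1$. Otherwise split $J$ into intervals $J'$ with $1\le N|J'|\le2$, and use \eqref{eq:semi} with $\inf_{J'}\|\Pi_Ny\|_2^2\le N\|\Pi_Ny\|_{L^2(J',L^2)}^2$. In both cases the $L^1L^2$ norm of $\Pi_Ng$ is at most $2N^{-1/2}$ times its $L^2L^2$ norm. Sum the squares over $J'$, then over $N$ with weight $N^{2s}$.
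\end{proof}

The control condition enters through the next lemma. Note first that if a compact set $K$ contains no trajectory, then some compact neighborhood of $K$ contains no half-trajectory. Otherwise, after normalizing $p=1$, a limit of time translates would be a trajectory in $K$.

\begin{lem}\label{lem:obs}
Let $K$ be a compact set containing no trajectory. There is $T_K>0$ such that, if $T_K\le N|J|\le2T_K$ and $y\in L^\infty(J,H^1)$ is supported in $J\times K$ and solves $Ly=f+g$, then
$$
\|\Pi_Ny\|_{L^\infty(J,L^2)}\lesssim\|\Pi_Nf\|_{L^2(J,L^{6/5})}+\|\Pi_Ng\|_{L^1(J,L^2)}+N^{-2}\|y\|_{L^2(J,L^2)}.
$$
\end{lem}
\begin{proof}
For bounded $N$ this follows from \eqref{eq:semi}, so let $h=1/N$ be small. Let $K'$ be a neighborhood of $K$ as above, and let $b$ be smooth and real, zero near $K$ and equal to one outside $K'$. Take $\theta\in C_c^\infty((0,\infty))$ equal to one on $\supp\phi$. By compactness there are times $0=s_1<\dots<s_m$ such that $\sum_jb^2\circ\exp(s_jH_p)\ge1$ on $\supp\theta(p)$. Egorov's theorem and the sharp G\aa rding inequality \cite{Zw} give
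$$
\sum_j\|be^{-ihs_jP}\theta(h^2P)\varphi\|_2^2\ge\|\theta(h^2P)\varphi\|_2^2-Ch\|\varphi\|_2^2 .
$$
Set $T_K=s_m+1$ and take $\varphi=\Pi_Ny(t)$, with $t\in J$ within $h$ of the left endpoint. Then $\theta(h^2P)\varphi=\varphi$, and the last term is absorbed. By \eqref{eq:semi}, the difference $e^{-ihs_jP}\varphi-\Pi_Ny(t+hs_j)$ is bounded in $L^2$ by the two source terms in the statement. By pseudolocality, $\|b\Pi_Ny(t+hs_j)\|_2\lesssim h^3\|y(t+hs_j)\|_2$. Average in $t$ and apply \eqref{eq:semi} once more.
\end{proof}

\subsection{Well-posedness in the energy space}
Set $\cB:=B^{1/2}_{6,2}$ and $\cN:=B^{1/2}_{6/5,2}$. The description of $B^{1/2}_{q,2}$ by finite differences, H\"older's inequality and the embeddings $H^1\subset B^{1/2}_{3,2}$, $H^{1/2}\subset L^3$ give
\begin{align}
\|f_1f_2f_3\|_{\cN}&\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_{H^{1/2}},\label{eq:P1}\\
\|F(w+z)-F(w)\|_{\cN}&\lesssim(\|w\|_{\cB}+\|z\|_{\cB})(\|z\|_3^2+\|w\|_6\|z\|_2)+\|w\|_6^2\|z\|_{H^{1/2}}.\label{eq:P2}
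\end{align}
By Bernstein's inequality, $\|Q_{\le N}f\|_\infty^2\lesssim\log(2N)\|f\|_{\cB}^2$. We also have $\|Q_{>N}f\|_6^2\lesssim N^{-1}\|f\|_{\cB}^2$ and $\|Q_{>N}f\|_\infty^2\lesssim N^{-1}\|f\|_{H^2}^2$. Choosing $N\sim2+\|z\|_2^{-2}$ or $N\sim2+\|f\|_{H^2}^2$, we get
\begin{align}
\int|f|^2|z|^2&\lesssim\|f\|_{\cB}^2\,(1+\|z\|_3^2)\,\|z\|_2^2\log(2+\|z\|_2^{-2}),\label{eq:log1}\\
\|f\|_\infty^2&\lesssim1+\|f\|_{\cB}^2\log(2+\|f\|_{H^2}).\label{eq:log2}
\end{align}
The following is a form of the Yudovich argument of \cite{BGT,LS}.

\begin{lem}\label{lem:yud}
Let $J_n\ni t_n$ be intervals of bounded length. Let $y_n,w_n\in L^\infty(J_n,H^1)$ be bounded in $L^\infty(J_n,H^{1/2})\cap L^2(J_n,\cB)$, with
$$
(L+ia)w_n=F(w_n),\qquad(L+ia)y_n=F(y_n)+e_n,\qquad e_n\in L^2(J_n,H^{-1}).
$$
Set $z_n=y_n-w_n$. If $\|z_n(t_n)\|_2+\int_{J_n}|\langle e_n,z_n\rangle|\to0$, then $\sup_{J_n}\|z_n\|_2\to0$.
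\end{lem}
\begin{proof}
By \eqref{eq:log1}, $\sigma=\|z_n\|_2^2$ satisfies
$$
|\sigma'|\lesssim(1+\|y_n\|_{\cB}^2+\|w_n\|_{\cB}^2)\,\sigma\log(2+1/\sigma)+|\langle e_n,z_n\rangle|.
$$
Since $\int_0^1d\sigma/(\sigma\log(2+1/\sigma))=\infty$, Osgood's lemma applies.
\end{proof}

\begin{prop}\label{prop:gwp}
For any $u_0\in H^1$, equation \eqref{eq:NLS} has a solution $u\in C(\R,H^1)$. On each compact interval $J\ni0$, it is unique in $L^\infty(J,H^1)$, and $u_0\mapsto u$ is continuous from $H^1$ to $C(J,H^1)$. This map sends bounded sets to bounded sets of $C(J,H^1)\cap L^2(J,\cB)$. If $u_0\in H^2$, then $u\in C(\R,H^2)$. Finally,
\begin{equation}\label{eq:laws}
\frac d{dt}M[u]=-2\int a|u|^2,\qquad\frac d{dt}E[u]=-D[u],
\end{equation}
where
$$
D[u]:=\int a\big(G\nabla u\cdot\nabla\bar u+|u|^4\big)-\frac12\int|u|^2\Delta_Ga .
$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:loss} and \eqref{eq:P1}, a bound on a solution in $L^\infty(J,H^1)$ implies a bound in $L^2(J,\cB)$. Uniqueness then follows from Lemma \ref{lem:yud}.

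The domain $H^2$ of $P$ is an algebra, so $H^2$ data have local solutions in $CH^2\cap C^1L^2$. For them \eqref{eq:laws} is a direct computation, and it shows that $M+E$ grows at most exponentially in $|t|$. Since $\|F(u)\|_{H^2}\lesssim\|u\|_\infty^2\|u\|_{H^2}$, estimate \eqref{eq:log2} and Gronwall's lemma show that these solutions are global.

Approximate $u_0\in H^1$ by $H^2$ data. By Lemma \ref{lem:yud} and interpolation, the solutions converge in $C(J,L^2\cap L^4)$, for every $J$, to a solution $u$ that is weakly continuous in $H^1$. Let $c=2\|a\|_\infty$. Each of $E$, $D$ and $cE-D$ is a non-negative quadratic form in $\nabla u$ plus a functional continuous on $L^2\cap L^4$. By uniqueness we may start the approximation at any time. Starting at $s$, and then at $t>s$, Fatou's lemma gives
$$
E[u(t)]+\int_s^tD[u]\le E[u(s)],\qquad e^{cs}E[u(s)]+\int_s^te^{c\tau}(cE-D)[u]\,d\tau\le e^{ct}E[u(t)].
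$$
The first inequality says that $E[u(t)]+\int_0^tD[u]$ is non-increasing. The second says that its distributional derivative is non-negative. Hence it is constant, which proves \eqref{eq:laws}. So $E[u(t)]$ is continuous, and weak continuity improves to $u\in C(\R,H^1)$.

Let $u_n(0)\to u_0$ in $H^1$. Then $z_n=u_n-u$ tends to zero in $C(J,L^2\cap L^4)$ and is bounded in $C(J,H^1)$. As $u(J)$ is compact in $H^1$, we have, uniformly on $J$,
$$
E[u_n]-E[u]=\tfrac12\textstyle\int G\nabla z_n\cdot\nabla\bar z_n+o(1),\qquad|D[u_n]-D[u]|\lesssim\|\nabla z_n\|_2^2+o(1).
$$
By \eqref{eq:laws} and Gronwall's lemma, $z_n\to0$ in $C(J,H^1)$.
\end{proof}

The multiplier computations below are made for $H^2$ solutions. The resulting estimates on bounded time intervals extend to $H^1$ solutions by Proposition \ref{prop:gwp}.

\section{Morawetz estimates}\label{s:mor}

For a solution $u$ and $T\in(0,\infty]$, we set
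$$
\lambda(T):=\int_0^T\|u\|_{L^2(B)}^2\,dt,\qquad\mu(T):=\int_0^T\|u\|_{H^1(B)}^2\,dt .
$$
This section compares the two quantities.

\begin{prop}\label{prop:HF}
Let $A,T>0$. We have $\mu(T)\le C(A)(1+\lambda(T))$ in each of the following cases:
\begin{enumerate}
\item \eqref{eq:MC} holds and $\|u_0\|_{H^1}\le A$;
\item \eqref{eq:EC} holds and $\sup_{[0,T]}\|u\|_{H^1}\le A$.
\end{enumerate}
\end{prop}

\subsection{Two identities}
Since $a\ge0$, Taylor's formula gives $|\nabla a|^2\le2\|D^2a\|_\infty a$. Hence
$$
\Big|\int|u|^2\Delta_Ga\Big|\lesssim\|\sqrt au\|_2\|\nabla u\|_{L^2(B)},
$$
and \eqref{eq:laws} yields
\begin{equation}\label{eq:growth}
\sup_{[0,T]}E[u]\le E[u_0]+C\big(M[u_0]-M[u(T)]\big)^{1/2}\mu(T)^{1/2}.
\end{equation}

Let $Z$ be a real vector field, bounded with all its derivatives. Define the symmetric matrix $S_Z(x)$ by $S_Z\xi\cdot\xi=H_p(Z\cdot\xi)$, and set $V_Z:=2\im\int\bar u\,Z\cdot\nabla u$. Pairing the equation with $Z\cdot\nabla u+\frac12(\dv Z)u$ gives
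\begin{equation}\label{eq:mor}
\frac d{dt}V_Z=\int2S_Z\nabla u\cdot\nabla\bar u+(\dv Z)|u|^4-(\Delta_G\dv Z)|u|^2-4a\im(\bar u\,Z\cdot\nabla u).
\end{equation}
If $Z=\nabla\chi$ and $\chi$ vanishes on $B(0,R_0)$, this reads
\begin{equation}\label{eq:morflat}
\frac d{dt}V_{\nabla\chi}=\int4D^2\chi\nabla u\cdot\nabla\bar u+\Delta\chi|u|^4-\Delta^2\chi|u|^2 .
\end{equation}

\subsection{A weighted estimate in the exterior}

\begin{lem}\label{lem:ext}
For all $T>0$ and $R\ge R_0+2$,
$$
\int_0^T\!\!\int_{R_0+1\le|x|\le R}|x|^{1/4}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}+|u|^4\Big)\lesssim\lambda(T)+R^{5/4}\|u_0\|_2\sup_{[0,T]}\|\nabla u\|_2 .
$$
\end{lem}
\begin{proof}
Let $\eta(r)$ be smooth, zero for $r\le R_0$ and one for $r\ge R_0+1$. Set $b(r)=\eta(r)r^{1/8}e^{-r/R}$. Let $\chi$ be radial, zero near the origin, with $\chi''=b^2$. Then $0\le\chi'\lesssim R^{5/4}$ everywhere, and $\chi''\sim\chi'/r\sim r^{1/4}$ on $[R_0+1,R]$. So the angular derivatives and the quartic term in \eqref{eq:morflat} are non-negative and have the required weight.

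For the other terms, fix a ray and put $W=rbu$. Since $\Delta^2\chi=\chi''''+4\chi'''/r$, integrations by parts give
\begin{align*}
\int\big(4\chi''|\partial_ru|^2-\Delta^2\chi|u|^2\big)r^2dr&=\int4\chi''|\partial_r(ru)|^2-\chi''''|ru|^2\,dr\\
&=\int4|\partial_rW|^2+2(bb''-b'^2)|ru|^2\,dr .
\end{align*}
For $r\ge R_0+1$ we have $2(bb''-b'^2)=-b^2/(4r^2)$. By Hardy's inequality $\int r^{-2}|W|^2\le4\int|\partial_rW|^2$, the last line is at least $3\int|\partial_rW|^2dr-C\int_{R_0}^{R_0+1}|u|^2dr$. On $[R_0+1,R]$ we have
$$
r^2b^2\big(|\partial_ru|^2+r^{-2}|u|^2\big)\lesssim|\partial_rW|^2+r^{-2}|W|^2 .
$$
Use Hardy's inequality again, integrate in angle and time, and note that $|V_{\nabla\chi}|\lesssim R^{5/4}\|u\|_2\|\nabla u\|_2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:HF}}
Constants may depend on $A$. Let $\nu^2=1+\lambda(T)$ and $\Omega=B\setminus B(0,R_0+1)$. The energy law and Lemma \ref{lem:ext} with $R=R_0+2$ give
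\begin{equation}\label{eq:observed}
\sup_{[0,T]}E[u]+\int_0^T\!\!\int(a+\mathbf 1_\Omega)\big(|\nabla u|^2+|u|^4\big)\lesssim\nu^2 .
\end{equation}

In case (1), take $Z$ from \eqref{eq:MC} with $R=R_0+1$, and cut it off so that it is supported in $B$. By compactness, $S_Z\ge(c-Ca)\I$ and $\dv Z\ge-Ca$ on $\overline{B(0,R_0+1)}$, for some $c,C>0$. Integrate \eqref{eq:mor} over $[0,T]$. Apart from $2c\int_0^T\int_{B(0,R_0+1)}|\nabla u|^2$, every term in the resulting inequality is $O(\nu^2)$ by \eqref{eq:observed}. Hence $\mu(T)\lesssim\nu^2$.

In case (2), choose $\psi\in C_c^\infty(B)$ equal to one on an open neighborhood $U$ of $K_{R_0+1}$, such that $K=\supp\psi$ contains no trajectory. We may assume $T\ge T_K$. By \eqref{eq:observed}, $\|u\|_{L^2H^1(B\setminus U)}\lesssim\nu$, all time norms being on $[0,T]$. So $y=\psi u$ solves $Ly=|u|^2y+g$ with $\|g\|_{L^2L^2}\lesssim\nu$. Since $\||u|^2y\|_{6/5}\le\|u\|_6^2\|y\|_2$, Lemma \ref{lem:loss} with $s=0$ gives
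$$
\|Ly\|_{L^2L^2}\lesssim\nu+\|y\|_{L^2L^6}\lesssim\nu+\|y\|_{L^2H^{1/2}} .
$$
For each $N$, split $[0,T]$ into intervals as in Lemma \ref{lem:obs}, and apply that lemma with $f=0$. Summing the squares,
$$
N\|\Pi_Ny\|_{L^2L^2}\lesssim\|\Pi_NLy\|_{L^2L^2}+N^{-1}\|y\|_{L^2L^2}.
$$
Therefore $\|y\|_{L^2H^1}\lesssim\nu+\|y\|_{L^2H^{1/2}}\lesssim\nu+\nu^{1/2}\|y\|_{L^2H^1}^{1/2}$, and again $\mu(T)\lesssim\nu^2$. \qed

\section{A Liouville theorem}\label{s:liou}

\begin{prop}\label{prop:liou}
Assume that $a\not\equiv0$ and that \eqref{eq:EC} holds. Let $v\in C(\R,H^1)$ solve $Lv=F(v)$, with $av=0$ and
\begin{equation}\label{eq:loc}
\liminf_{t\to\pm\infty}\|\jx^{1/8}\nabla v(t)\|_2<\infty\qquad\text{for both signs}.
\end{equation}
Then $v=0$.
\end{prop}

Mass and energy are conserved by $v$, so $v\in L^\infty(\R,H^1)$. In this section constants may depend on $v$. We will prove that $v$ is analytic in time with values in a weighted space. Let $X$ be the space of $z\in L^\infty(\R,L^6)$, and $Y$ the space of $f$, for which the norms
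$$
\|z\|_X:=\|\jx^{1/3}\nabla z\|_{L^\infty(\R,L^2)},\qquad\|f\|_Y:=\|\jx\nabla f\|_{L^\infty(\R,L^{6/5})}+\|\jx f\|_{L^\infty(\R,L^2)}
$$
are finite. The Hardy and Sobolev inequalities give $\|\jx^{1/3}z\|_{L^\infty L^6}\lesssim\|z\|_X$, hence
\begin{equation}\label{eq:tri}
\|z_1z_2z_3\|_Y\lesssim\|z_1\|_X\|z_2\|_X\|z_3\|_X .
\end{equation}

\subsection{An exterior estimate for the free equation}
Set $R_1:=16R_0$.

\begin{lem}\label{lem:free}
Let $\zeta\in L^\infty(\R,L^2)$ solve $L_0\zeta=f+g$, where $f\in L^\infty L^{6/5}$ and $g\in L^\infty H^{-2}$ is supported in $\R\times B(0,R_0)$. Assume that $\liminf_{t\to\pm\infty}\|\jx^{1/8}\zeta(t)\|_2<\infty$ for both signs. Then, for $N\ge2$, $r\ge R_1$ and all $t$,
$$
\|Q_N\zeta(t)\|_{L^2(|x|>r)}\lesssim\sum_{\rho=r,2r,4r,\dots}\ \sup_{|J|=\rho/N}\|f\|_{L^2(J,L^{6/5}(|x|>\rho/8))}+\frac{\|f\|_{L^\infty L^{6/5}}+\|g\|_{L^\infty H^{-2}}}{Nr}.
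$$
\end{lem}
\begin{proof}
Split $Q_N$ into finitely many smooth multipliers $q(D/N)$ supported in narrow cones, and split the $x$-space into finitely many narrow cones $\Gamma$. For each pair, there is a sign such that $\pm x\cdot\xi\ge-\frac12|x||\xi|$ for all $x\in\Gamma$ and $\xi\in N\supp q$. We treat the sign $+$; the other is the same with $s\le0$ below. For $s\ge0$ we then have
\begin{equation}\label{eq:out}
|x+2s\xi|\ge\tfrac12(|x|+Ns).
\end{equation}
Along a suitable sequence $S\to+\infty$ we have $e^{-iS\Delta}\zeta(t+S)\rightharpoonup0$, because $\|\jx^{-1/8}e^{iS\Delta}\varphi\|_2\to0$ for $\varphi\in L^2$. So $\zeta(t)$ is a weak limit of the integrals $i\int_0^Se^{-is\Delta}(f+g)(t+s)\,ds$. It suffices to estimate these uniformly in $S$.

Split $[0,S]$ into its intersections with $\{Ns\le r\}$, for $\rho=r$, and with $\{\rho/2\le Ns\le\rho\}$, for $\rho=2r,4r,\dots$. On the piece labelled by $\rho$, the dual endpoint Strichartz estimate bounds the contribution of $\mathbf 1_{|y|>\rho/8}f$ by the corresponding term of the sum. The rest of the source is supported in $|y|\le\rho/8$. For such $y$, and for $x\in\Gamma$ with $|x|>r$, we have $d:=|x|+Ns\ge\rho/2$, so $|x-y+2s\xi|\ge d/4$ by \eqref{eq:out}. Integrating by parts in $\xi$, the kernel
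$$
(2\pi)^{-3}\int e^{i(x-y)\cdot\xi+is|\xi|^2}q(\xi/N)\,d\xi
$$
and its $y$-derivatives are $O((Nd)^{-m})$ for every $m$. This part therefore contributes at most $C(N\rho)^{-1}(\|f\|_{L^\infty L^{6/5}}+\|g\|_{L^\infty H^{-2}})$, which we sum over $\rho$.
\end{proof}

We will apply the lemma to $\zeta=\partial_jz$, using
\begin{equation}\label{eq:dz}
L_0\partial_jz=\partial_jLz-\partial_j\dv\big((G-\I)\nabla z\big).
\end{equation}

\subsection{Uniform decay in space}

\begin{lem}\label{lem:decay}
The solution $v$ belongs to $X$.
\end{lem}
\begin{proof}
\textbf{Step 1 -- the exterior momentum.} Let $\beta$ be smooth and zero on $[0,1]$, with $\beta''>0$ on $(1,16)$ and $\beta''=0$ elsewhere. For $r\ge R_0$, let $\chi_r(x)=r\beta(|x|/r)$ and $V_r=V_{\nabla\chi_r}$, computed on $v$. We claim that
\begin{equation}\label{eq:mom}
\sup_t|V_r(t)|\lesssim1/r .
\end{equation}
Fix $t_0$. For $t\ge t_0$ let $\rho(t)=r+(t-t_0)/r$ and $\chi(t,x)=\chi_{\rho(t)}(x)$. The function $(\rho,x)\mapsto\rho\chi_1(x/\rho)$ is convex, so $\chi$ is jointly convex in $(t,x)$. Also $|\partial_t\chi|\lesssim1/r$ and $|\Delta^2\chi|\lesssim\rho^{-3}$. By \eqref{eq:morflat} and the local conservation of mass,
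\begin{multline*}
\frac d{dt}\Big(V_{\rho(t)}(t)+\int\partial_t\chi\,|v|^2\Big)\\
=\int\Big[\partial_t^2\chi|v|^2+4\nabla\partial_t\chi\cdot\im(\bar v\nabla v)+4D^2\chi\nabla v\cdot\nabla\bar v\Big]+\Delta\chi|v|^4-\Delta^2\chi|v|^2 .
\end{multline*}
The bracket is the space-time Hessian of $\chi$ evaluated on the complex vector $(v,-2i\nabla v)$, so it is non-negative. The right-hand side is thus at least $-C\rho^{-3}$, and $\int_{t_0}^\infty\rho^{-3}dt=1/(2r)$. Hence $V_r(t_0)\le V_{\rho(t)}(t)+C/r$. Now $|V_{\rho(t)}(t)|\lesssim\|\nabla v(t)\|_{L^2(|x|>\rho(t))}$, which tends to zero along a sequence $t\to+\infty$ by \eqref{eq:loc}. This gives the upper bound in \eqref{eq:mom}. The lower bound follows by considering $\bar v(-t)$.

We have $D^2\chi_r\gtrsim r^{-1}\I$ for $2r\le|x|\le15r$. So \eqref{eq:morflat} and \eqref{eq:mom} give
\begin{equation}\label{eq:parab}
\int_J\int_{2r\le|x|\le15r}|\nabla v|^2\lesssim1\qquad\text{whenever }|J|=r^2 .
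\end{equation}

\textbf{Step 2 -- a critical norm.} Let $\eta$ be a cut-off supported in $3\le|x|\le10$ and equal to one on $4\le|x|\le8$. Let $\tilde\eta$ be supported in $2\le|x|\le15$ and equal to one on $\supp\eta$. Set $w=\eta(x/r)v$ and $\tilde w=\tilde\eta(x/r)v$. Then $L_0w=|\tilde w|^2w+g$, with $g$ supported in $|x|\le10r$. For $|J|=r^2$, \eqref{eq:parab} and the $H^1$ bound give
$$
\|g\|_{L^2(J,L^2)}\lesssim1/r,\qquad\int_J\|\nabla\tilde w\|_2^4\lesssim1,
$$
as well as a time $t_1\in J$ with $\|\nabla w(t_1)\|_2\lesssim1/r$. In particular $\|w(t_1)\|_{\dot H^{1/2}}\lesssim r^{-1/2}$.

The dual of the local smoothing estimate \cite{KPV} reads $\|\int e^{-is\Delta}g\,ds\|_{\dot H^{1/2}}\lesssim r^{1/2}\|g\|_{L^2L^2}$ for $g$ supported in $|x|\le10r$. Combine it with the Strichartz estimates and the Christ--Kiselev lemma \cite{CK}. On any subinterval of $J$ containing $t_1$ we obtain
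$$
\|w\|_{L^\infty\dot H^{1/2}\cap L^4L^6}\lesssim r^{-1/2}+\||\tilde w|^2w\|_{L^2\dot W^{1/2,6/5}} .
$$
The bound $\||\tilde w|^2w\|_{\dot W^{s,6/5}}\lesssim\|\nabla\tilde w\|_2^2\|w\|_{\dot H^s}$ holds for $s=0$ and $s=1$, hence for $s=\frac12$ by interpolation in $w$. By Gronwall's lemma,
\begin{equation}\label{eq:crit}
\|w\|_{L^\infty(J,\dot H^{1/2})\cap L^4(J,L^6)}\lesssim r^{-1/2}.
\end{equation}
Summing over dyadic annuli, and using also $v\in L^\infty L^6$, we find
$$
\|v\|_{L^4(J,L^6(|x|>\rho/8))}^2\lesssim\min\big(\rho^{-1},|J|^{1/2}\big)\qquad\text{for }\rho\ge1,\ |J|\le\rho .
$$

\textbf{Step 3 -- conclusion.} For $|J|=\rho/N$, H\"older's inequality now gives
$$
\|\nabla F(v)\|_{L^2(J,L^{6/5}(|x|>\rho/8))}\lesssim\min\big(\rho^{-1},(\rho/N)^{1/2}\big)\le\rho^{-1/2}N^{-1/6}.
$$
By Lemma \ref{lem:free} and \eqref{eq:dz}, $\|Q_N\nabla v(t)\|_{L^2(|x|>r)}\lesssim r^{-1/2}N^{-1/6}$ for $N\ge2$ and $r\ge R_1$. On the annulus $5r\le|x|\le7r$, the function $Q_1\nabla(v-w)$ is $O(r^{-1})$ in $L^2$, and $\|Q_1\nabla w\|_2\lesssim r^{-1/2}$ by \eqref{eq:crit}. So $\nabla v(t)$ is $O(r^{-1/2})$ in $L^2$ of this annulus, uniformly in $t$. As $\frac13<\frac12$, we get $v\in X$.
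\end{proof}

\subsection{Analyticity in time}

\begin{lem}\label{lem:gain}
Assume \eqref{eq:EC}. If $z\in X$, $az=0$ and $Lz\in Y$, then
$$
\|Q_{>N}z\|_X\lesssim N^{-1/8}\big(\|z\|_X+\|Lz\|_Y\big).
$$
\end{lem}
\begin{proof}
Normalize $\|z\|_X+\|Lz\|_Y=1$. All bounds are uniform in $t$. Apply Lemma \ref{lem:free} to \eqref{eq:dz}. The term labelled by $\rho$ is $O((\rho/N)^{1/2}\rho^{-1})$, so $\|Q_N\nabla z\|_{L^2(|x|>r)}\lesssim(Nr)^{-1/2}$ for $N\ge2$ and $r\ge R_1$. Hence
\begin{equation}\label{eq:extgain}
\|\jx^{1/3}Q_N\nabla z\|_{L^2(|x|>R_1)}\lesssim N^{-1/2}.
\end{equation}
Let $\chi\in C_c^\infty$ equal one on $B(0,R_1+1)$. The function $\nabla\chi\cdot Q_N\nabla z$ is $O(N^{-1/2})$ in $L^2$ and $O(N)$ in $H^1$, hence $O(N^{-1/8})$ in $H^{1/4}$. Summing over $N$, we see that $[\Delta,\chi]z$ is bounded in $H^{1/4}$.

Now $\chi z$ is supported in some $K_R$, and $L(\chi z)=\chi Lz+[\Delta,\chi]z$, where $\chi Lz$ is bounded in $W^{1,6/5}$. Lemma \ref{lem:obs} gives $\|\Pi_N(\chi z)\|_2\lesssim N^{-3/2}+N^{-5/4}$. So $\chi z$ is bounded in $H^{9/8}$. By the rapid decay of the kernel of $Q_N$, we get $\|Q_N\nabla z\|_{L^2(|x|\le R_1)}\lesssim N^{-1/8}$. Add \eqref{eq:extgain} and sum over the frequencies.
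\end{proof}

\begin{lem}\label{lem:ana}
There is $s>0$ such that $\sum_{k\ge0}s^k\|\partial_t^kv\|_X/k!<\infty$.
\end{lem}
\begin{proof}
Set $m_k=\|\partial_t^kv\|_X/k!$, so that $m_0<\infty$. Let $k\ge1$ and assume $m_0,\dots,m_{k-1}<\infty$. The difference quotient
$$
z=h^{-1}\big(\partial_t^{k-1}v(\cdot+h)-\partial_t^{k-1}v\big)
$$
belongs to $X$ and satisfies $az=0$. A difference quotient is bounded in $X$ by the corresponding derivative. So Leibniz's rule and \eqref{eq:tri} give
$$
\|Lz\|_Y\lesssim m_0^2\|z\|_X+k!\,\Sigma_k,\qquad\Sigma_k:=\sum_{\substack{k_1+k_2+k_3=k\\k_1,k_2,k_3<k}}m_{k_1}m_{k_2}m_{k_3}.
$$
By Lemma \ref{lem:gain} we can fix $N$, independent of $k$ and $h$, such that $\|z\|_X\le2\|Q_{\le N}z\|_X+Ck!\,\Sigma_k$. Next, $i\partial_t^kv=-\dv(G\nabla\partial_t^{k-1}v)+\partial_t^{k-1}F(v)$, and $Q_{\le N}$ has a Schwartz kernel. Therefore
$$
\|Q_{\le N}z\|_X\le\|Q_{\le N}\partial_t^kv\|_X\lesssim_N\|\partial_t^{k-1}v\|_X+\|\partial_t^{k-1}F(v)\|_Y .
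$$
Letting $h\to0$, we find that $\partial_t^kv\in X$ and, with $C$ independent of $k$,
$$
m_k\le C\Big(m_{k-1}+\sum_{k_1+k_2+k_3=k-1}m_{k_1}m_{k_2}m_{k_3}+\Sigma_k\Big).
$$
Thus $\sigma_n=\sum_{k=1}^nm_ks^k$ satisfies $\sigma_0=0$ and
$$
\sigma_{n+1}\le Cs\big[(m_0+\sigma_n)+(m_0+\sigma_n)^3\big]+C\big(3m_0\sigma_n^2+\sigma_n^3\big).
$$
Choose $\delta>0$ with $C(3m_0\delta+\delta^2)\le\frac12$, and then $s$ small. By induction, $\sigma_n\le\delta$ for all $n$.
\end{proof}

By Lemma \ref{lem:ana}, $v$ extends holomorphically to a strip with values in $H^1_{\rm loc}$. Proposition \ref{prop:liou} is therefore a consequence of the next lemma.

\begin{lem}\label{lem:ucp}
Let $a\not\equiv0$ and $\kappa\in\{0,1\}$. Let $v$ be holomorphic in a strip $|\im t|<s_0$ with values in $H^1_{\rm loc}(\R^3)$. If $Lv=\kappa F(v)$ and $av=0$ for real $t$, then $v=0$.
\end{lem}
\begin{proof}
Let $v^*(t)=\overline{v(\bar t)}$. The identities $i\partial_tv+\Delta_Gv=\kappa v^2v^*$ and $av=0$ extend to the strip. By elliptic regularity, $v$ is holomorphic with values in $H^2_{\rm loc}\subset L^\infty_{\rm loc}$. For real $t$, the function $U(s,x)=v(t-is,x)$ solves
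$$
\partial_sU-\Delta_GU=WU\quad\text{on }(-s_0,s_0)\times\R^3,\qquad W\in L^\infty_{\rm loc},
$$
and vanishes on $(-s_0,s_0)\times\{a>0\}$. We now use unique continuation for parabolic equations with smooth leading coefficients and locally bounded potentials \cite{SS}: an $L^2_{\rm loc}H^2_{\rm loc}$ solution that vanishes on $(-s_0,s_0)\times\omega$, with $\omega$ open and non-empty, vanishes on $(-s_0,s_0)\times\R^3$. Hence $v(t)=U(0)=0$.
\end{proof}

\section{Local energy decay}\label{s:dec}

We now remove the local mass from the right-hand side of Proposition \ref{prop:HF}. No bound on the energy for $t>0$ is assumed.

\begin{prop}\label{prop:dec}
Assume that $a\not\equiv0$ and that \eqref{eq:EC} holds. For every $A>0$ there is $C(A)$ such that, for any solution with $\|u_0\|_{H^1}\le A$ and any $T\in(0,\infty)$,
$$
\mu(T)\le A(1+\lambda(T))\quad\Longrightarrow\quad\mu(T)\le C(A).
$$
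\end{prop}

\subsection{A stability lemma}
The point of the following lemma is that the $H^1$ norm is controlled only on average in time.

\begin{lem}\label{lem:stab}
Let $J$ be a compact interval of positive length. Let $y_n\in C(J,H^1)$ be bounded in $L^2(J,H^1)$ and satisfy
$$
(L+ia)y_n=F(y_n)+f_n+g_n,\qquad\|f_n(t)\|_{\cN}\le\kappa_n(t)\|y_n(t)\|_{H^{1/2}},
$$
where $g_n\to0$ in $L^2(J,L^2)$ and $\kappa_n\to0$ in $L^2(J)$. Then there are solutions $w_n$ of $(L+ia)w=F(w)$, bounded in $C(J,H^1)$, such that $y_n-w_n\to0$ in $C(J,H^{1/2})$.
\end{lem}
\begin{proof}
Choose $t_n\in J$ with $y_n(t_n)$ bounded in $H^1$, and let $w_n$ be the solution with $w_n(t_n)=y_n(t_n)$. It is bounded in $C(J,H^1)\cap L^2(J,\cB)$. Set $z_n=y_n-w_n$. For $\epsilon\in(0,1)$ to be fixed, let $J_n\subset J$ be the largest interval containing $t_n$ on which $\|z_n\|_{H^{1/2}}\le\epsilon$. All time norms below are on $J_n$. We have $f_n\to0$ in $L^2\cN$ and
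$$
Lz_n=\big[F(w_n+z_n)-F(w_n)+f_n\big]+\big[g_n-iaz_n\big]=:f_n'+g_n' .
$$
By Lemma \ref{lem:loss} and \eqref{eq:P1}, $\|z_n\|_{L^2\cB}$ is finite. By the same lemma and \eqref{eq:P2}, it is at most $C+C\epsilon\|z_n\|_{L^2\cB}$. Fix $\epsilon$ with $C\epsilon\le\frac12$. Then $z_n$ is bounded in $L^2\cB$, and Lemma \ref{lem:yud} gives $z_n\to0$ in $L^\infty L^2$. Consequently $g_n'\to0$ in $L^2L^2$ and, by interpolation, $z_n\to0$ in $L^2H^{1/2}$.

Sum the identities $\frac d{dt}\|\Pi_Nz_n\|_2^2=2\im\langle\Pi_NLz_n,\Pi_Nz_n\rangle$ with weight $N$, and use \eqref{eq:P2} again. For $t\in J_n$,
\begin{align*}
\|z_n(t)\|_{H^{1/2}}^2&\lesssim\Big|\int_{t_n}^t\|f_n'\|_{\cN}\|z_n\|_{\cB}+\|g_n'\|_2\|z_n\|_{H^1}\Big|\\
&\lesssim o(1)+\Big|\int_{t_n}^t\big(\|w_n\|_{\cB}^2+\|z_n\|_{\cB}^2\big)\|z_n\|_{H^{1/2}}^2\Big| .
\end{align*}
By Gronwall's lemma, $\sup_{J_n}\|z_n\|_{H^{1/2}}\to0$. By continuity, $J_n=J$ for large $n$.
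\end{proof}

\subsection{Proof of Proposition \ref{prop:dec}}
Suppose that the statement fails for some $A$. Then there are solutions $u_n$ with $\|u_n(0)\|_{H^1}\le A$, and times $T_n$, for which $\lambda_n:=\lambda(T_n)\to\infty$ and $\mu(T_n)\lesssim\lambda_n$. We may take $T_n$ to be integers, since passing to the integer part lowers $\lambda_n$ by at most $A^2$. By \eqref{eq:growth},
\begin{equation}\label{eq:slow}
\sup_{[0,T_n]}\|u_n\|_{H^1}^2\lesssim\lambda_n^{1/2}.
\end{equation}
Set $r_n=\lambda_n^{3/5}$, so that $r_n^{5/4}\lambda_n^{1/4}=\lambda_n$, and
$$
e_n(t)=\int_{|x|\le r_n}\jx^{1/4}\big(|\nabla u_n|^2+\jx^{-2}|u_n|^2\big)+\lambda_n\int a|u_n|^2 .
$$
Lemma \ref{lem:ext}, \eqref{eq:slow}, the bound on $\mu(T_n)$ and the mass law give $\int_0^{T_n}e_n\le C_1\lambda_n$.

\textbf{Step 1 -- choice of a time.} For integers $0\le j<T_n$ let
$$
\alpha_j=\int_j^{j+1}\|u_n\|_{L^2(B)}^2\le A^2,\qquad\beta_j=\int_j^{j+1}e_n,
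$$
and let $\alpha_j=\beta_j=0$ for the other integers. Thus $\sum\alpha_j=\lambda_n$ and $\sum\beta_j\le C_1\lambda_n$. We claim that, for a large constant $C_2$ and all large $n$, there is $k=k_n$ with $\alpha_k>0$ and
\begin{enumerate}
\item[(i)] $\min(k,T_n-k)\ge\lambda_n^{1/2}$;
\item[(ii)] $\sum_j\langle j-k\rangle^{-2}\beta_j\le C_2\alpha_k$;
\item[(iii)] $\sum_{|j-k|\le m}\beta_j\le C_2(2m+1)$ for all integers $m\ge0$.
\end{enumerate}
Indeed, the sum of $\alpha_k$ over the $k$ violating (i) is $O(\lambda_n^{1/2})$. Over those violating (ii), it is at most $4C_1\lambda_n/C_2$. By the Hardy--Littlewood maximal inequality on $\mathbb Z$, at most $3C_1\lambda_n/C_2$ integers violate (iii), and each has $\alpha_k\le A^2$. For $C_2$ and $n$ large, the three contributions add up to less than $\lambda_n$.

\textbf{Step 2 -- passage to the limit.} Let $\gamma_n=\alpha_{k_n}$, $U_n(t)=u_n(k_n+t)$ and $v_n=\gamma_n^{-1/2}U_n$. We may assume $\gamma_n\to\gamma\ge0$. By (i) and (ii), $v_n$ is bounded in $L^2_{\rm loc}(\R,H^1_{\rm loc})$. It solves $(L+ia)v_n=\gamma_nF(v_n)$, and for any ball $B'$,
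\begin{equation}\label{eq:L1}
\|\gamma_nF(v_n)\|_{L^1(B')}\le\gamma_n^{1/2}\|U_n\|_2\|v_n\|_{L^4(B')}^2 .
\end{equation}
So $\partial_tv_n$ is bounded in $L^1_{\rm loc}(\R,H^{-2}_{\rm loc})$. By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence converges in $L^2_{\rm loc}(\R\times\R^3)$ to some $v$. We have $\int_0^1\|v\|_{L^2(B)}^2=1$. By (ii), $av=0$ and
\begin{equation}\label{eq:temp}
\int_\R\langle t\rangle^{-2}\|v(t)\|_{H^1(B')}^2\,dt<\infty\qquad\text{for every ball }B' .
\end{equation}
We reach a contradiction by showing that $v=0$.

\textbf{Step 3 -- the case $\gamma=0$.} By \eqref{eq:L1}, $Lv=0$. By \eqref{eq:temp}, the convolution in time of $v$ with a Gaussian is entire with values in $H^1_{\rm loc}$. It vanishes by Lemma \ref{lem:ucp} with $\kappa=0$. Letting the Gaussian concentrate, we get $v=0$.

\textbf{Step 4 -- the case $\gamma>0$.} Now $U_n\to U:=\gamma^{1/2}v$ locally in $L^2$. Fix $J=[-m,m]$. By (iii) and the mass law, $U_n$ is bounded in $L^2(J,H^1(B(0,r_n)))$. By the pigeonhole principle, there is a shell $\Omega_n=\{\rho_n<|x|<\rho_n+3\}$, with $r_n/2\le\rho_n\le r_n-3$, such that
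$$
\int_J\|U_n\|_{H^1(\Omega_n)}^2\lesssim_Jr_n^{-1}.
$$
Let $\psi_n$ be cut-offs with uniformly bounded derivatives, equal to one for $|x|\le\rho_n+1$ and to zero for $|x|\ge\rho_n+2$. Then $y_n=\psi_nU_n$ is bounded in $L^2(J,H^1)$. It solves the equation of Lemma \ref{lem:stab} with
$$
f_n=\psi_n(1-\psi_n^2)|U_n|^2U_n=(1-\psi_n^2)|U_n|^2y_n,\qquad g_n=[\Delta,\psi_n]U_n .
$$
Both are supported in $\rho_n+1\le|x|\le\rho_n+2$, and $g_n\to0$ in $L^2(J,L^2)$. By \eqref{eq:P1} we can take $\kappa_n=C\|U_n\|_{H^1(\Omega_n)}^2$, and by \eqref{eq:slow},
$$
\int_J\kappa_n^2\lesssim_J\lambda_n^{1/2}r_n^{-1}=\lambda_n^{-1/10}\to0 .
$$
By Lemma \ref{lem:stab}, $U$ is on $J$ the local $L^2$ limit of solutions bounded in $C(J,H^1)$. So $U$ is a solution in $L^\infty(J,H^1)$. Since $m$ is arbitrary, the uniqueness in Proposition \ref{prop:gwp} gives $U\in C(\R,H^1)$.

Finally $aU=0$, so $LU=F(U)$. By (iii), $\int_{-m}^m\|\jx^{1/8}\nabla U\|_2^2\le C_2(2m+1)$ for all $m$, which implies \eqref{eq:loc}. Proposition \ref{prop:liou} gives $U=0$. \qed

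\section{End of the proofs}\label{s:end}

The last ingredient requires no geometric assumption.

\begin{prop}\label{prop:scat}
If $\mu(\infty)<\infty$, then $u$ scatters in $H^1$. Its norm in $L^\infty(\R_+,H^1)\cap L^2(\R_+,L^6)$ is bounded in terms of $\|u_0\|_{H^1}$ and $\mu(\infty)$.
\end{prop}
\begin{proof}
By \eqref{eq:growth}, $u$ is bounded in $H^1$ on $\R_+$, and constants below depend on this bound. Since $|D[u]|\lesssim\|u\|_{H^1(B)}^2$, both $M[u(t)]$ and $E[u(t)]$ have limits as $t\to+\infty$. Let $\chi\in C_c^\infty(B(0,R_0+1))$ be real and equal to one on $B(0,R_0)$. Then $w=(1-\chi)u$ solves
$$
L_0w=(1-\chi)F(u)+g,\qquad g:=-[\Delta,\chi]u\in L^2(\R_+,L^2).
$$

\textbf{Step 1 -- space-time bounds.} As in \cite{LS}, we use the interaction Morawetz functional
$$
\mathcal I(t)=\iint|w(y)|^2\,\frac{x-y}{|x-y|}\cdot\im(\bar w\nabla w)(x)\,dx\,dy,
$$
which is bounded. Write $L_0w=F(w)+e$. Then $e$ is supported in $B$ and $\|e\|_2\lesssim\|u\|_{H^1(B)}$. By the computation in \cite[\S2]{CKSTT}, the terms of $\mathcal I'$ that do not contain $e$ add up to at least $c\|w\|_4^4$. After one integration by parts, the terms containing $e$ are bounded by a constant times
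$$
\|ew\|_1\|w\|_2\|\nabla w\|_2+\iint|w(y)|^2|e(x)|\Big(|\nabla w(x)|+\frac{|w(x)|}{|x-y|}\Big)dx\,dy\lesssim\|u\|_{H^1(B)}^2,
$$
where we used Hardy's inequality. Hence $w$, and so $u$, belongs to $L^4(\R_+,L^4)$.

Since $\|F(u)\|_{6/5}\le\|u\|_4^2\|u\|_3$, we have $L_0w\in L^2(\R_+,L^{6/5})$. The endpoint Strichartz estimate gives $w\in L^2(\R_+,L^6)$. The same holds for $\chi u$ by Sobolev embedding. Finally $\|F(u)\|_{W^{1,6/5}}\lesssim\|u\|_6\|u\|_{H^1}^2$, so
\begin{equation}\label{eq:F}
F(u)\in L^2(\R_+,W^{1,6/5}).
\end{equation}

\textbf{Step 2 -- convergence along a sequence of times.} Write
$$
e^{-it\Delta}w(t)=W_1(t)+W(t),\qquad W(t):=-i\int_0^te^{-is\Delta}g(s)\,ds .
$$
By \eqref{eq:F} and the dual Strichartz estimate, $W_1(t)$ converges in $H^1$. Hence $W$ is bounded in $H^1$. It converges in $L^2$, because $g\in L^2L^{6/5}$, and thus converges weakly in $H^1$ to some $W_+$.

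Let $\tilde\chi\in C_c^\infty(B)$ equal one near the closed ball $B_1:=\overline{B(0,R_0+1)}$. We claim that for $t'>t>0$,
\begin{equation}\label{eq:orth}
\big|\langle W(t),W(t')-W(t)\rangle_{H^1}\big|\lesssim\|\tilde\chi e^{it\Delta}W(t)\|_{H^1}\|W(t')-W(t)\|_{H^1}+\|g\|_{L^2([0,t],L^2)}\|g\|_{L^2([t,t'],L^2)} .
\end{equation}
By Proposition \ref{prop:gwp}, $w$ and $W_1$, hence $W$, depend continuously on $u_0$ in $C([0,t'],H^1)$. It is therefore enough to prove \eqref{eq:orth}, with a constant independent of $u$, when $u_0\in H^2$. In that case $g\in C(\R,H^1)$. Apply $e^{it\Delta}$ to both entries of the scalar product and insert $1=\tilde\chi+(1-\tilde\chi)$ in the first. The part with $\tilde\chi$ gives the first term of \eqref{eq:orth}. The other part is
\begin{equation}\label{eq:double}
\int_t^{t'}\!\!\int_0^t\big\langle e^{i(s'-t)\Delta}(1-\tilde\chi)e^{i(t-s)\Delta}g(s),g(s')\big\rangle_{H^1}\,ds\,ds' .
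\end{equation}
For $\tau,\tau'>0$, completing the square shows that $e^{i\tau'\Delta}(1-\tilde\chi)e^{i\tau\Delta}$ has the kernel
$$
k(x,y)=\frac{e^{i|x-y|^2/(4(\tau+\tau'))}}{(4\pi i(\tau+\tau'))^{3/2}}\,\big(1-e^{i\sigma\Delta}\tilde\chi\big)\Big(\frac{\tau x+\tau'y}{\tau+\tau'}\Big),\qquad\sigma=\frac{\tau\tau'}{\tau+\tau'}\le\tau+\tau' .
$$
If $x,y\in B_1$, the last argument lies in $B_1$ by convexity. There, by Taylor's formula in $\sigma$, the function $1-e^{i\sigma\Delta}\tilde\chi$ and its derivatives are $O(\min(1,\sigma^4))$. Hence
$$
|(1-\Delta_x)k(x,y)|\lesssim\langle\tau+\tau'\rangle^{-3/2}\qquad\text{for }x,y\in B_1 .
$$
As $g$ is supported in $B_1$, the integrand of \eqref{eq:double} is $O(\langle s'-s\rangle^{-3/2}\|g(s)\|_2\|g(s')\|_2)$. Young's inequality then proves \eqref{eq:orth}.

Choose $t_n\to\infty$ with $\|u(t_n)\|_{H^1(B)}\to0$. Free $H^1$ waves tend to zero locally in $H^1$, so $\tilde\chi e^{it\Delta}W_1(t)\to0$ in $H^1$. It follows that $\tilde\chi e^{it_n\Delta}W(t_n)\to0$ in $H^1$. Take $t=t_n$ in \eqref{eq:orth}, and let $t'\to\infty$, then $n\to\infty$. We get
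$$
\langle W(t_n),W_+-W(t_n)\rangle_{H^1}\to0 .
$$
By weak convergence, $\langle W_+,W_+-W(t_n)\rangle_{H^1}\to0$ as well. Subtracting, $W(t_n)\to W_+$ in $H^1$. With $u_+:=W_++\lim W_1$, we have shown that
\begin{equation}\label{eq:seq}
\|u(t_n)-e^{it_n\Delta}u_+\|_{H^1}\to0 .
\end{equation}

\textbf{Step 3 -- convergence for all times.} Let $\ell(t)=e^{it\Delta}u_+$. It tends to zero in $L^4$ and in $H^1_{\rm loc}$. Since mass and energy have limits, \eqref{eq:seq} gives
$$
M[u(t)]+2E[u(t)]\to\|u_+\|_{H^1}^2 .
$$
By Step 2, and because $e^{-it\Delta}(\chi u(t))\rightharpoonup0$, we also have $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$. Let $(f_1,f_2)_G=\int f_1\bar f_2+G\nabla f_1\cdot\nabla\bar f_2$. As $G-\I$ has compact support, both $(u,\ell)_G$ and $(\ell,\ell)_G$ tend to $\|u_+\|_{H^1}^2$. Therefore
$$
(u-\ell,u-\ell)_G\le M[u]+2E[u]-2\re(u,\ell)_G+(\ell,\ell)_G\to0 ,
$$
which is scattering in $H^1$.
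\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Well-posedness is Proposition \ref{prop:gwp}. Since \eqref{eq:MC} implies \eqref{eq:EC}, Propositions \ref{prop:HF}(1) and \ref{prop:dec} give $\mu(\infty)\le C(A)$. Proposition \ref{prop:scat} gives the bounds and scattering. Local energy decay on larger balls follows from Lemma \ref{lem:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EC}]
Suppose that $M[u(t_0)]+E[u(t_0)]\le A$ for some $t_0\ge0$, and set $\delta=M[u(t_0)]-\lim_{t\to\infty}M[u(t)]$. Translate time so that $t_0=0$. If $E[u]\le A+1$ on $[0,T]$, then $\mu(T)\le C(A)$ by Propositions \ref{prop:HF}(2) and \ref{prop:dec}. By \eqref{eq:growth}, $E[u]\le A+C'(A)\delta^{1/2}$ on $[0,T]$. If $C'(A)\delta^{1/2}\le\frac12$, a continuity argument shows that these bounds hold for all $T$, and $u$ scatters by Proposition \ref{prop:scat}.

This applies when the initial mass is small in terms of $A$, since $\delta\le M[u_0]$. It also applies when $\liminf_{t\to\infty}E[u(t)]<\infty$. In that case $t_0$ can be taken arbitrarily large with $A$ fixed, and $\delta\to0$ as $t_0\to\infty$.
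\end{proof}

\appendix
\section{Examples of multipliers}\label{app}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
We check \eqref{eq:MC} in each case. It suffices to define $Z$ near $K_R$.

(1) Rotation invariance means that $a$ is radial and that $G(Ox)=OG(x)O^T$ for all rotations $O$. With $r=|x|$ and $\xi_r=\xi\cdot x/r$, we then have $p=\gamma_1(r)\xi_r^2+\gamma_2(r)|x\times\xi|^2$, where $\gamma_1$ and $r^2\gamma_2$ are smooth and positive. In particular $\gamma_2'<0$ for small $r$. For $Z=\beta(r)x/r$,
$$
H_p(Z\cdot\xi)=(2\gamma_1\beta'-\gamma_1'\beta)\,\xi_r^2-\beta\gamma_2'\,|x\times\xi|^2,\qquad\dv Z=\beta'+2\beta/r .
$$
If $\gamma_2'(r)=0$, the sphere of radius $r$ contains a trajectory, so $a>0$ on it by \eqref{eq:EC}. Thus $K_R$ is the disjoint union of two compact sets $K^\pm$ on which $\pm\gamma_2'>0$; if $0\in K_R$, we put it in $K^-$. Take $Z=e^{kr^2}x$ near $K^-$ and $Z=-e^{-kr^2}x$ near $K^+$. For large $k$, the formulas above give \eqref{eq:MC} away from the origin. At the origin, $H_p(Z\cdot\xi)=2p$ and $\dv Z=3$.

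(2) For $Z=x$ we have $S_Z=2G-(x\cdot\nabla)G$ and $\dv Z=3$.

(3) Let $\varphi$ be the given function, so that $H_p^2\varphi>0$, and take $Z=G\nabla e^{k\varphi}$. Then
$$
2H_p(Z\cdot\xi)=ke^{k\varphi}\big(H_p^2\varphi+k(H_p\varphi)^2\big)>0,\qquad\dv Z=ke^{k\varphi}\big(\Delta_G\varphi+kG\nabla\varphi\cdot\nabla\varphi\big).
$$
Since $\Delta_G\varphi>0$ at the critical points of $\varphi$, the divergence is positive on $K_R$ for large $k$.

For the last assertion, cover $\supp(G-\I)$ by finitely many closed cubes of a grid of small mesh. Let $a\not\equiv0$ be positive on the faces of these cubes. Its support can have arbitrarily small measure. The set $K_R$ splits into disjoint compact pieces, one inside each cube and one outside all of them. Take $Z=x$ near the outer piece, and $Z=x-x_0$ near the piece in the cube with center $x_0$. In the latter case $S_Z=2G-((x-x_0)\cdot\nabla)G$, which is positive-definite if the mesh is small enough.
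\end{proof}

\end{document}
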